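# A dichotomy for almost free modules, and endomorphism rings of $\aleph_\omega$-free groups in ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a principal ideal domain and $\kappa$ any uncountable cardinal. We prove in ZFC that either every $\kappa$-free $R$-module is a separable Whitehead module, or every $R$-algebra that is free as an $R$-module is the endomorphism algebra of arbitrarily large $\kappa$-free modules. Together with Shelah's theorem on trivial duals, this shows that for every $\kappa<\aleph_{\omega_1\cdot\omega}$, every ring with free additive group is the endomorphism ring of a $\kappa$-free abelian group. This was known in ZFC only for $\kappa<\aleph_\omega$, and the case $\kappa=\aleph_\omega$ answers a question of Göbel and Trlifaj. Assuming the consistency of large cardinals, the bound $\aleph_{\omega_1\cdot\omega}$ is optimal.

## 1. Introduction

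Throughout, $R$ is a principal ideal domain that is not a field. Modules, Hom, $\operatorname{Ext}=\operatorname{Ext}^1$ and $\otimes$ are over $R$, and $M^*=\operatorname{Hom}(M,R)$. Let $\kappa$ be an uncountable cardinal. A module $M$ is

- *$\kappa$-free* if it is torsion-free and its submodules of rank $<\kappa$ are free;
- *Whitehead* if $\operatorname{Ext}(M,R)=0$;
- *torsionless* if $M^*$ separates the points of $M$;
- *separable* if every finite subset lies in a finitely generated free direct summand.

Göbel and Shelah [GS] ask when there are indecomposable $\kappa$-free modules, and what algebraic properties almost free modules can have. The standard strong form of this question asks which algebras are their endomorphism algebras.

### Previous results

- For $\kappa=\aleph_1$, realization theorems hold in ZFC by Shelah's Black Box; see Corner–Göbel [CG]. For countable $R$, Göbel and Shelah [GS] realize every countable $R$-free algebra already in rank $\aleph_1$.
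- Under $V=L$, Dugas and Göbel [DG] proved realization theorems for arbitrarily large $\kappa$.
- The best previous ZFC result is due to Göbel, Herden and Shelah [GHS]. It gives realization by $\aleph_n$-free modules for each finite $n$.
- Göbel and Trlifaj [GT, Problem 24.10.2] asked for an extension to $\aleph_\omega$-free groups; see also the introduction of [AGS].
- Asgharzadeh, Golshani and Shelah [AGS] recently gave a partial solution. Their main theorem realizes cotorsion-free rings of size $<\nu$ on $\nu^+$-free modules over the ring. It assumes that $\nu$ is a strong limit of countable cofinality and $\min\{\sigma:2^\sigma>2^\nu\}<2^\nu$. ZFC does not prove that such a $\nu$ exists.

More is known about the much weaker demand $G^*=0$.

**Theorem (Shelah [S2]).** *For every $\kappa<\aleph_{\omega_1\cdot\omega}$ there is a nonzero $\kappa$-free abelian group $G$ with $\operatorname{Hom}(G,\mathbb Z)=0$. Relative to large cardinals, it is consistent that there is no such group for $\kappa=\aleph_{\omega_1\cdot\omega}$.*

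### New results

We show that the weak problem and the strong problem are equivalent, at every cardinal and over every $R$.

**Theorem A.** *For every uncountable cardinal $\kappa$ the following are equivalent.*

(a) *Some $\kappa$-free module is not Whitehead.*

(b) *Some $\kappa$-free module is not separable.*

(c) *Some nonzero $\kappa$-free module $G$ has $G^*=0$.*

(d) *Some $\kappa$-free module of rank $>1$ is indecomposable.*

(e) *Every $R$-algebra that is free as an $R$-module is the endomorphism algebra of a $\kappa$-free module.*

The main implication has the following more precise form.

**Theorem B.** *Suppose there is a $\kappa$-free non-Whitehead module of rank $\mu$. Let $A\ne0$ be an $R$-algebra that is torsionless as an $R$-module, and let $\chi\ge |R|^{\mu^+}+|A|$. Then there is a left $A$-module $M$ of cardinality $\chi$ such that $\operatorname{End}_R M=A$ and every subset of $M$ of size $<\kappa$ lies in a free $A$-submodule. If $A$ is $\kappa$-free over $R$, then so is $M$.*

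Combining these with Shelah's theorem determines exactly how much freeness ZFC allows in realization theorems for abelian groups.

**Corollary C.** *In ZFC, for every uncountable $\kappa<\aleph_{\omega_1\cdot\omega}$, every nonzero ring with free additive group is the endomorphism ring of $\kappa$-free abelian groups of all sufficiently large cardinalities. In particular, there are arbitrarily large $\aleph_\omega$-free groups with endomorphism ring $\mathbb Z$.*

*Relative to large cardinals, it is consistent that $\mathbb Z$ is the only nonzero indecomposable $\aleph_{\omega_1\cdot\omega}$-free group.*

Applying Corollary C to Corner's rings, as in the introduction of [GS], gives $\kappa$-free superdecomposable groups and $\kappa$-free counterexamples to Kaplansky's test problems in the same range.

These results concern the degree of freeness. We do not obtain modules of the smallest possible rank. Corollary C is stated for $\mathbb Z$ because that is the form of Shelah's theorem we use.

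### Method

The hypothesis provides a single module of unknown structure, with no prediction principle attached. The proof has four steps.

1. A tree construction replaces this module by a *torsionless* non-Whitehead module (§3).
2. Stationary sets $S\subseteq\kappa^+$ give test modules $X_S$. We show that a submodule $H$ of a suitable amalgam has small support if $\operatorname{Ext}(X_S,H)=0$ (§4).
3. We build *towers*, in which modules are attached only along the relations of a free presentation of a "buffer" module. All these relations together control the previous level of the tower, while any $\kappa$ of them can be killed by a retraction. This lets us control certain fully invariant submodules (§5).
4. Towers give a rigid family (§6), and then a full embedding of a category of modules with distinguished submodules (§7).

Several ingredients adapt known ideas. The module in §3 is a variant of the tree modules of approximation theory [T, CI, BS], combined with Shelah's elementary black box argument. The modules $X_S$ come from Eklof's construction [E]. Lemma 4.3 is in the style of Eklof–Fuchs [EF]. The use of distinguished submodules goes back to Brenner, Butler and Corner; see [FG, Co].

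## 2. Preliminaries

A *filtration* of $M$ is a continuous well-ordered chain of submodules from $0$ to $M$. Its *factors* are the quotients of consecutive terms. A class is *closed under filtrations* if it contains every module that has a filtration with factors in the class.

For regular uncountable $\nu$, a *$\nu$-filtration* of $M$ is a continuous chain $(M_\alpha)_{\alpha<\nu}$ of $<\nu$-generated submodules with $M_0=0$ and union $M$. Any two agree on a club.

An element $e$ of a torsion-free module $M$ is *pure* if $e\ne0$ and $M/Re$ is torsion-free.

We use the following standard facts freely; see [EM].

**(P1)** The $\kappa$-free modules are closed under submodules, filtrations, tensor products, and quotients by pure submodules of finite rank. In a $\kappa$-free module every nonzero element is a multiple of a pure element. A $\kappa$-free module of infinite rank $\nu$ is $\nu$-generated.

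**(P2)** Since $R$ is hereditary, the equation $\operatorname{Ext}(X,H)=0$ passes to submodules of $X$ and to quotients of $H$. Whitehead modules are closed under filtrations (Eklof's lemma).

**(P3)** If $W$ is torsion-free and Whitehead and $e\in W$ is pure, then $W/Re$ is Whitehead. Hence some $f\in W^*$ has $f(e)=1$. In particular, $\kappa$-free Whitehead modules are torsionless.

To see (P3), note that $\operatorname{Ext}(W/Re,R)$ is a quotient of $(Re)^*\cong R$. It is divisible because $W/Re$ is torsion-free, and a cyclic divisible module is zero.

The proofs of Theorems A and B use two further published theorems.

**(Q1) Singular compactness** (Shelah [S1]; see [EM, Chapter IV]). If $\nu$ is singular, every $\nu$-free module of rank $\nu$ is free.

**(Q2) Distinguished submodules** ([FG], [Co], [GM]; see also [GT]). For every infinite cardinal $\chi$ there is a free module $W$ of rank $\chi$ with direct summands $W_1,\dots,W_5$ such that every endomorphism of $W$ preserving each $W_k$ is multiplication by an element of $R$.

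### Filtered presentations

Let $C$ be the union of a continuous chain $(C_i)_{i<\theta}$, where $\theta$ is a limit ordinal and $C_0=0$. Choose a free module $F^i$ of least possible rank mapping onto $C_{i+1}$, and put
$$F=\bigoplus_{i<\theta}F^i,\qquad F_i=\bigoplus_{l<i}F^l,\qquad K=\ker(F\to C),\qquad K_i=K\cap F_i .$$
The module $K_{i+1}/K_i$ embeds in $F^i$, so it is free. Choose $K^i$ with $K_{i+1}=K_i\oplus K^i$. Then $K=\bigoplus_i K^i$ and $K_i=\bigoplus_{l<i}K^l$. Moreover,
$$F/K_i\cong C_i\oplus(\text{a free module}),\tag{1}$$
and there is an exact sequence
$$0\to K^i\to F_{i+1}/F_i\to C_{i+1}/C_i\to0.\tag{2}$$
We call these data a *filtered presentation* of $C$.

## 3. A torsionless non-Whitehead module

**Standing assumptions.** Until the proof of Theorem A, assume that there is a $\kappa$-free non-Whitehead module. Let $\mu$ be the least rank of such a module.

Let $\kappa'$ be the least rank of a non-free $\kappa$-free module. Then $\kappa\le\kappa'\le\mu$, the $\kappa$-free modules are exactly the $\kappa'$-free modules, and $\kappa'$ is regular by (Q1). Replacing $\kappa$ by $\kappa'$, we may assume that

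> $\kappa$ is regular, and there is a non-free $\kappa$-free module $D$ of rank $\kappa$.

Fix $D$, and put $\lambda=\kappa^+$ and $\rho=|R|^{\mu^+}$. Note that $\rho^\lambda=\rho$.

Let $\mathcal G$ be the class of $\kappa$-free modules all of whose submodules of rank $\le\kappa$ are Whitehead. It contains all $\lambda$-free modules. By (P1)–(P3), it is closed under submodules, filtrations, and quotients by pure cyclic submodules.

**Proposition 3.1.** *There is a torsionless $L\in\mathcal G$ with $|L|\le\rho$ and $\operatorname{Ext}(L,R)\ne0$.*

*Proof.* Let $C$ be $\kappa$-free and non-Whitehead of rank $\mu$, and let $\theta=\operatorname{cf}\mu$. Write $C$ as the union of a continuous chain $(C_i)_{i<\theta}$ of submodules of rank $<\mu$, with $C_0=0$, and take a filtered presentation. Each $C_i$ is Whitehead by the choice of $\mu$. So $F/K_i$ is torsionless, by (1) and (P3).

Put $\Lambda=K^*=\prod_{i<\theta}(K^i)^*$. A *node of length $i$* is a sequence $\eta{\restriction}i$ with $\eta\in\Lambda$ and $i<\theta$. For each node $\sigma$ of length $i$, take a copy $K_\sigma$ of $K^i$, and put $N=\bigoplus_\sigma K_\sigma$. For $\eta\in\Lambda$, let $\iota_\eta:K\to N$ map each $K^i$ identically onto $K_{\eta\restriction i}$.

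Let $L$ be the pushout of the inclusion $K^{(\Lambda)}\subseteq F^{(\Lambda)}$ and the map $(\iota_\eta)_\eta:K^{(\Lambda)}\to N$. We obtain maps $j_\eta:F\to L$ extending $\iota_\eta$, and an exact sequence
$$0\to N\to L\to C^{(\Lambda)}\to0 .\tag{3}$$
Thus $L$ is $\kappa$-free and $|L|\le\rho$.

*$L$ is not Whitehead.* The module $\operatorname{Ext}(C,R)$ is the quotient of $K^*$ by the functionals that extend to $F$. The connecting map of (3) is
$$N^*\to\operatorname{Ext}(C,R)^\Lambda,\qquad f\mapsto([f\iota_\eta])_\eta .$$
Choose $h\in K^*$ with $[h]\ne0$. Given $f\in N^*$, define $\eta$ recursively by $\eta(i)=f{\restriction}K_{\eta\restriction i}$. Then $f\iota_\eta=\eta$. Hence $([\eta+h])_\eta$ is not in the image of the connecting map, and $\operatorname{Ext}(L,R)\ne0$.

*$L$ is torsionless.* For a node $\sigma$ of length $i$, define $p_\sigma:L\to F/K_i$ as follows.

- The composite $p_\sigma j_\eta$ is the canonical map if $\eta$ extends $\sigma$, and is zero otherwise.
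- On $K_\tau$, the map $p_\sigma$ is the canonical map if $\tau\supseteq\sigma$, and is zero otherwise.

These prescriptions are compatible because $K^l\subseteq K_i$ for $l<i$. It suffices to show that the $p_\sigma$ separate points.

Write $0\ne x\in L$ as $y+\sum_{\eta\in\Delta}j_\eta(x_\eta)$, where $y\in N$, $\Delta$ is finite, and $x_\eta\notin K$. Suppose there is some $\eta\in\Delta$. Choose $\sigma=\eta{\restriction}i$ so long that it is extended by no other member of $\Delta$ and by no node in the support of $y$. Then $p_\sigma(x)=x_\eta+K_i\ne0$. If $\Delta=\emptyset$, choose $\sigma$ in the support of $y$, say of length $i$. Then $p_\sigma(x)\in K/K_i$ has nonzero $K^i$-component.

*$L\in\mathcal G$.* If $\mu>\kappa$, this follows from the minimality of $\mu$. Suppose $\mu=\kappa$. Then $\theta=\kappa$ and each $F/K_i$ is free.

A submodule of $L$ of rank $\le\kappa$ lies in $L'=N+\sum_{\xi<\gamma}j_{\eta_\xi}(F)$ for some $\gamma\le\kappa$ and distinct $\eta_\xi$. Put $L_\xi=\sum_{\zeta<\xi}j_{\eta_\zeta}(F)$. By regularity of $\kappa$, the nodes of $\eta_\xi$ that lie on an earlier $\eta_\zeta$ are exactly those of length $<i$, for some $i<\kappa$. By (3), $j_{\eta_\xi}(x)\in L_\xi$ if and only if $x\in K_i$. So $L_{\xi+1}/L_\xi\cong F/K_i$ is free. Finally, $L'/L_\gamma$ is the direct sum of the $K_\sigma$ for the nodes $\sigma$ lying on no $\eta_\xi$. Hence $L'$ is free. ∎

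A *pointed module* will mean a pair $(E,e)$ with $E\in\mathcal G$ and $e\in E$ pure.

**Corollary 3.2.** *There is a pointed module $(E,e)$ such that $|E|\le\rho$, the quotient $E/Re$ is torsionless, and $f(e)=0$ for all $f\in E^*$.*

*Proof.* The module $\operatorname{Ext}(L,R)$ is nonzero and divisible. Fix a nonzero element $\xi$ of it, and for each $0\ne r\in R$ choose $\xi_r$ with $r\xi_r=\xi$. Then $(\xi_r)_r$ is a non-torsion element of $\operatorname{Ext}(L^{(R\setminus\{0\})},R)$. Let
$$0\to Re\to E\to L^{(R\setminus\{0\})}\to0$$
represent it. For $f\in E^*$, the scalar $f(e)$ annihilates this extension class. So $f(e)=0$. ∎

## 4. Test modules

From now on, $S$ and $S'$ denote stationary subsets of $\{\delta<\lambda:\operatorname{cf}\delta=\kappa\}$. "Almost all $\delta\in S$" means all but a nonstationary set.

**Lemma 4.1.** *For every $S$ there is a module $X_S$ with a $\lambda$-filtration $(X_\alpha)_{\alpha<\lambda}$ such that*

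- *$X_\beta/X_\alpha$ is free whenever $\alpha\le\beta<\lambda$ and $\alpha\notin S$;*
- *$X_{\delta+1}/X_\delta\cong D$ for $\delta\in S$.*

*In particular, $X_S$ and all $X_S/X_\alpha$ with $\alpha\notin S$ are $\lambda$-free.*

*Proof.* Take a filtered presentation $D=F/K$ for a $\kappa$-filtration of $D$. By (1), every $F/K_i$ is free.

We build the chain recursively, with $X_0=0$, unions at limits, and $X_{\alpha+1}=X_\alpha\oplus R^{(\kappa)}$ for $\alpha\notin S$.

Let $\beta<\lambda$ be a limit and $\alpha\in\beta\setminus S$. There is a continuous increasing sequence cofinal in $\beta$ that starts at $\alpha$ and avoids $S$: take one of length $\operatorname{cf}\beta\le\kappa$ with successor ordinals at successor positions. Hence $X_\beta/X_\alpha$ is free.

For $\delta\in S$, take such a sequence $(\delta_i)_{i<\kappa}$ starting at $0$. Each $X_{\delta_{i+1}}/X_{\delta_i}$ is free of rank $\kappa$. We may therefore identify
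$$X_\delta=K\oplus\bigoplus_{i<\kappa}Y^i,\qquad X_{\delta_i}=K_i\oplus\bigoplus_{l<i}Y^l,$$
with each $Y^i$ free of rank $\kappa$. Put $X_{\delta+1}=F\oplus\bigoplus_iY^i$. Then $X_{\delta+1}/X_\delta\cong D$ and every $X_{\delta+1}/X_{\delta_i}$ is free, so the induction continues. ∎

**Lemma 4.2.** *Let $\nu$ be uncountable, let $F$ be free of rank $<\nu$, and let $K\subseteq F$ with $F/K$ not free. An embedding $u:K\to H$ with $\nu$-free cokernel does not extend to $F$.*

*Proof.* If $f$ extends $u$, then $f(F)/u(K)$ is free. So $f(F)$ retracts onto $u(K)$, and $F$ retracts onto $K$. This makes $F/K$ free. ∎

**Lemma 4.3.** *Let $\nu$ be regular and uncountable. Let $(X_\alpha)$ be a $\nu$-filtration of $X$, and let $H$ be the union of an increasing chain $(H_\alpha)_{\alpha<\nu}$. If $\operatorname{Ext}(X_{\alpha+1}/X_\alpha,H/H_\alpha)\ne0$ for stationarily many $\alpha$, then $\operatorname{Ext}(X,H)\ne0$.*

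*Proof.* Take a filtered presentation $X=F/K$. For each such $\alpha$, use (2) to choose a map $K^\alpha\to H/H_\alpha$ that does not extend to $F_{\alpha+1}/F_\alpha$, and lift it to $H$. Together with zero on the other $K^\alpha$, these lifts define a map $K\to H$.

If this map extended to $f:F\to H$, then $f(F_\alpha)\subseteq H_\alpha$ would hold on a club. At one of the chosen $\alpha$, the map $f$ would then induce a forbidden extension. ∎

**Lemma 4.4.** *Let $H$ be the union of a continuous chain $(H_i)_{i<\kappa}$ of proper submodules such that each $H/H_i$ is $\kappa$-free. Then $\operatorname{Ext}(D,H)\ne0$.*

*Proof.* After deleting repetitions, the chain is strictly increasing, continuous, and still of length $\kappa$. Choose $y_i\in H_{i+1}$ with pure image in $H_{i+1}/H_i$.

For each $\alpha$, the $y_i$ with $i\ge\alpha$ are independent modulo $H_\alpha$. The quotient of $H/H_\alpha$ by the span of any subset of them has a filtration with factors $H_{i+1}/H_i$ or $H_{i+1}/(H_i+Ry_i)$, so it is $\kappa$-free. Thus every free module of rank $<\kappa$ embeds in $H/H_\alpha$ with $\kappa$-free cokernel. By Lemma 4.2, $\operatorname{Ext}(N,H/H_\alpha)\ne0$ for every non-free $<\kappa$-generated module $N$.

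Thin out a $\kappa$-filtration of $D$ so that $D_{\alpha+1}/D_\alpha$ is non-free whenever some $D_\beta/D_\alpha$ is non-free. This happens for stationarily many $\alpha$, since otherwise $D$ would be free. Now apply Lemma 4.3. ∎

The next two propositions restrict the submodules $H$ with $\operatorname{Ext}(X_S,H)=0$ in two kinds of modules.

**Proposition 4.5.** *Suppose $S\cap S'=\emptyset$ and $N$ has a filtration with factors isomorphic to $X_{S'}$. Then every submodule $H\subseteq N$ with $\operatorname{Ext}(X_S,H)=0$ is free.*

*Proof.* Call a $\lambda$-free module *$S$-free* if it has the following property: for every submodule $Y$ of rank $\le\lambda$ and some (equivalently, every) $\lambda$-filtration $(Y_\alpha)$ of $Y$, the quotient $Y/Y_\delta$ is $\lambda$-free for almost all $\delta\in S$.

This property passes to submodules. The module $X_{S'}$ is $S$-free, as one sees by intersecting $Y$ with the filtration of Lemma 4.1.

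*Claim: $S$-free modules are closed under filtrations.* It suffices to consider a module $Y$ of rank $\le\lambda$ with a filtration $(Y^\gamma)_{\gamma\le\tau}$ whose factors $Q^\gamma$ are nonzero and $S$-free. Then $|\tau|\le\lambda$. Fix a $\lambda$-filtration $(Y_\alpha)$ of $Y$, and a continuous chain $(I_\alpha)_{\alpha<\lambda}$ of sets of size $\le\kappa$ with union $\tau$.

Let $Q^\gamma_\alpha$ be the image of $Y_\alpha\cap Y^{\gamma+1}$ in $Q^\gamma$. For fixed $\gamma$ these modules form a $\lambda$-filtration of $Q^\gamma$. For fixed $\alpha$ at most $\kappa$ of them are nonzero, and $Y/Y_\alpha$ has a filtration with factors $Q^\gamma/Q^\gamma_\alpha$.

On a club of $\delta$ we have $Q^\gamma_\delta=0$ for all $\gamma\notin I_\delta$. By diagonal intersection, for almost all $\delta\in S$ the module $Q^\gamma/Q^\gamma_\delta$ is $\lambda$-free for all $\gamma\in I_\delta$. When both conditions hold, $Y/Y_\delta$ is $\lambda$-free. This proves the claim.

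Now $H$ has a filtration whose factors embed in $X_{S'}$. In particular $H$ is $\lambda$-free, so it is enough to show that its rank is at most $\kappa$. Suppose not, and let $H'$ be the first term of this filtration of rank $>\kappa$. Then $H'$ has rank exactly $\lambda$. By the claim, both $H'$ and $H/H'$ are $S$-free.

Fix a $\lambda$-filtration $(H'_\alpha)$ of $H'$. The set
$$S_0=\{\delta\in S:H'/H'_\delta\text{ is }\lambda\text{-free}\}$$
contains almost all of $S$. Take a filtered presentation $X_S=F/K$ for the filtration of Lemma 4.1.

For $\delta\in S_0$, choose a larger $\delta'\in S_0$ such that the free module $H'_{\delta'}/H'_\delta$ has rank $\kappa$. Choose $u_\delta:K^\delta\to H'_{\delta'}$ inducing an isomorphism onto a direct summand of $H'_{\delta'}/H'_\delta$. Then the induced map $K^\delta\to H'/H'_\delta$ is injective with $\lambda$-free cokernel.

Since $\operatorname{Ext}(X_S,H)=0$, some $f:F\to H$ extends all the $u_\delta$. Put
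$$Y=H'+f(F),\qquad Y_\alpha=H'_\alpha+f(F_\alpha).$$
We have $Y_\delta\cap H'=H'_\delta$ on a club. Since $H/H'$ is $S$-free, $Y/(H'+Y_\delta)$ is $\lambda$-free for almost all $\delta\in S$.

Choose $\delta\in S_0$ with both properties. Then $H'/H'_\delta$ embeds in $Y/Y_\delta$ with $\lambda$-free cokernel. Hence $u_\delta$ induces an embedding $K^\delta\to Y/Y_\delta$ with $\lambda$-free cokernel. But $f$ extends this embedding to $F_{\delta+1}/F_\delta$, whose quotient by $K^\delta$ is $D$. This contradicts Lemma 4.2. ∎

For the second proposition, let $M=\sum_{s<\tau}N_s$ be a sum of submodules, which we call *pieces*. Put $M_{<s}=\sum_{t<s}N_t$. Assume that for every $s$,
$$M_{<s+1}/M_{<s}\text{ is }\kappa\text{-free},\qquad N_s\cap M_{<s}\text{ is finitely generated}.\tag{4}$$
Choose finite sets $d(s)\subseteq s$ with $N_s\cap M_{<s}\subseteq\sum_{t\in d(s)}N_t$. Call $u\subseteq\tau$ *closed* if $d(s)\subseteq u$ for all $s\in u$. Put $M(u)=\sum_{s\in u}N_s$. This is the usual setting of Hill's lemma [GT].

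**Proposition 4.6.** *In this situation:*

(i) *$M(u)\cap M_{<s}=M(u\cap s)$ for all closed $u$ and all $s$.*

(ii) *If $H\subseteq M$ and $\operatorname{Ext}(X_S,H)=0$, then $H\subseteq M(u)$ for some closed $u$ with $|u|\le\kappa$.*

*Proof.* (i) Write $x\in M(u)\cap M_{<s}$ as a finite sum of elements $x_t\in N_t$ with $t\in u$, making the largest index $t$ as small as possible. If this index satisfies $t\ge s$, then $x_t\in N_t\cap M_{<t}$. We could then rewrite $x_t$ using the indices in $d(t)\subseteq u$, contrary to minimality.

(ii) By (i), for closed $u$ the module $M/M(u)$ has a filtration whose nonzero factors are among the $M_{<s+1}/M_{<s}$. So $M/M(u)$ is $\kappa$-free.

By induction on $s$, the least closed set $\operatorname{cl}(s)$ containing $s$ is finite. We define a finite closed set $\operatorname{supp}x$ for each $x\in M$, starting with $\operatorname{supp}0=\emptyset$. If $x\in M_{<s+1}\setminus M_{<s}$, choose $x'\in M_{<s}$ with $x-x'\in N_s$, and put $\operatorname{supp}x=\operatorname{cl}(s)\cup\operatorname{supp}x'$. By (i) and induction, for closed $u$,
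$$x\in M(u)\iff\operatorname{supp}x\subseteq u .$$
Let $w=\bigcup_{x\in H}\operatorname{supp}x$. This set is closed and $H\subseteq M(w)$. We must show that $|w|\le\kappa$.

Given distinct elements $s_i\in w$ $(i<\nu)$, where $\nu\in\{\kappa,\lambda\}$, define
$$u_i=\{t<\tau:\operatorname{cl}(t)\text{ contains no }s_l\text{ with }l\ge i\}.\tag{5}$$
Because each $\operatorname{cl}(t)$ is finite, the $u_i$ form a continuous increasing chain of closed sets with union $\tau$. Also $s_l\notin u_i$ for $l\ge i$.

We first show that
$$u\text{ closed and }|w\setminus u|\ge\kappa\quad\Longrightarrow\quad\operatorname{Ext}\bigl(D,\,H/(H\cap M(u))\bigr)\ne0.\tag{6}$$
Choose distinct $s_i\in w\setminus u$ for $i<\kappa$, and form the chain (5). Then $u\subseteq u_0$. Each $H\cap M(u_i)$ is a proper submodule of $H$, because $s_i\in w\setminus u_i$. The quotient of $H$ by it embeds in $M/M(u_i)$ and so is $\kappa$-free. Lemma 4.4, applied modulo $H\cap M(u)$, proves (6).

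If $|w|\ge\lambda$, form the chain (5) with $\nu=\lambda$. Then (6) applies to every $u_\alpha$. Lemmas 4.1 and 4.3 give $\operatorname{Ext}(X_S,H)\ne0$, a contradiction. ∎

## 5. Towers

An *$S$-pair* in a module $N$ is a pair of submodules $Y\subseteq H\subseteq N$ with
$$Y^*=0\qquad\text{and}\qquad\operatorname{Ext}(X_S,H)=0 .$$
Let $r_S(N)$ be the sum of all $Y$ that occur in $S$-pairs in $N$. Homomorphisms carry $S$-pairs to $S$-pairs, so
$$\varphi(r_S(N))\subseteq r_S(N')\quad\text{for every }\varphi:N\to N'.\tag{7}$$
If $N$ is torsionless, then $r_S(N)=0$.

### The construction

Fix a pointed module $(B,b)$, the *buffer*, and pointed modules $(E_j,e_j)$ for $j\in J$, the *markers*. Choose a free module $P$ of rank $\le|B|$ and a surjection $\pi:Rb\oplus P\to B$ that is the identity on $Rb$. Put $Z=\ker\pi$. The projection $Z\to P$ is injective, with cokernel $B/Rb$.

A *tower* is the union $M$ of a chain
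$$M_0\subseteq M_0^+\subseteq M_1\subseteq M_1^+\subseteq\cdots$$
in which $M_0$ is free and the following two steps alternate.

**Step 1.** List all elements of $M_n$ as $(x_a)_{a\in I_n}$, with repetitions allowed. Put
$$M_n^+=M_n\oplus\bigoplus_{a\in I_n}P_a,$$
where each $P_a$ is a copy of $P$. Let $h_a:Rb\oplus P\to M_n^+$ send $b$ to $x_a$ and map $P$ identically onto $P_a$. Put $Z_n=\bigoplus_a h_a(Z)$. Then $Z_n\cong Z^{(I_n)}$ is free, and
$$Z_n\cap M_n=0,\qquad M_n^+/(M_n+Z_n)\cong(B/Rb)^{(I_n)}.\tag{8}$$

**Step 2.** For each $j\in J$, choose a direct summand $V_{n,j}$ of $Z_n$, possibly zero, and a basis of it. For each triple $t=(n,j,z)$ with $z$ in this basis, put $z_t=z$ and attach a copy $E_t$ of $E_j$ to $M_n^+$ by identifying $e_j$ with $z_t$. We say that $t$ has *level* $n$ and *type* $j$.

Let $M_{n+1}$ be the resulting pushout. It contains $M_n^+$ and these $E_t$, and
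$$M_{n+1}/M_n^+=\bigoplus_{t\text{ of level }n}E_t/Rz_t .\tag{9}$$

Write $M^{(j)}$ for the sum of all $E_t$ of type $j$. By the closure properties of $\mathcal G$, both $M$ and $M/M_0$ belong to $\mathcal G$. Moreover, $M/M_0$ is again a tower with the same buffer and markers, starting from $0$.

**Lemma 5.1.** *Suppose every homomorphism $B\to N$ kills $b$. Then every homomorphism $\varphi:M\to N$ that kills $Z_n$ also kills $M_n$.*

*Proof.* For $a\in I_n$, the map $\varphi h_a$ kills $Z$ and so factors through $\pi$. Hence $\varphi(x_a)=\varphi h_a(b)=0$. ∎

The next proposition is the central step. Note that it makes no assumption about $r_S(B)$.

**Proposition 5.2.** *Let $M$ be a tower.*

(i) *If $j\in J$ and $r_S(E_l/Re_l)=0$ for all $l\ne j$, then $r_S(M)\subseteq M^{(j)}$.*

(ii) *If $r_S(E_l/Re_l)=0$ for all $l\in J$, then $r_S(M)=0$ and $r_S(M/M_0)=0$.*

*Proof.* Part (ii) follows by applying (i) to $M$ and to $M/M_0$, with an extra marker for which all $V_{n,j}$ are zero. We prove (i).

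Regard $M$ as the sum of the pieces $M_0$, $Rx_a\oplus P_a$ and $E_t$, well-ordered compatibly with the construction. A piece meets the sum of its predecessors in $0$, $Rx_a$ or $Rz_t$, respectively. Thus (4) holds, and Proposition 4.6 applies.

*Retractions.* Let $u$ be a closed set of at most $\kappa$ pieces. Let $u[n]$ be the set of $t$ of level $n$ whose piece $E_t$ belongs to $u$. We construct a retraction
$$q_n:\ M_n^++\sum_{t\in u[n]}E_t\ \longrightarrow\ M_n$$
such that $q_n(P_a)\subseteq Rx_a$ for $a\in I_n$, and $q_n(E_t)=0$ for $t\in u[n]$.

Choose $Z'\subseteq Z$ of rank $\le\kappa$ such that $z_t\in\bigoplus_a h_a(Z')$ for all $t\in u[n]$. Write $P=P'\oplus P''$, where $P'$ has rank $\le\kappa$ and $Z'\subseteq Rb\oplus P'$. Since $B\in\mathcal G$, the module $\pi(Rb\oplus P')$ is Whitehead. By (P3) it has a functional sending $b$ to $1$. Compose this functional with $\pi$ and extend it by zero on $P''$. We obtain
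$$f\in(Rb\oplus P)^*,\qquad f(b)=1,\qquad f(Z')=0.$$
Define $q_n$ on $M_n^+$ to be the identity on $M_n$, with $q_n(h_a(p))=f(p)x_a$ for $p\in P$. Then $q_nh_a(v)=f(v)x_a$ for every $v\in Rb\oplus P$. So $q_n(z_t)=0$ for $t\in u[n]$, and $q_n$ extends by zero on these $E_t$.

By Proposition 4.6(i), $M(u)\cap M_{n+1}$ is the sum of those pieces in $u$ that were used to build $M_{n+1}$. It therefore lies in the domain of $q_n$, and $q_n$ retracts it onto $M(u)\cap M_n$. Composing these maps gives, for every $m$, a retraction
$$M(u)\to M(u)\cap M_m.\tag{10}$$

*Finite levels.* We show by induction that $r_S(M_n)\subseteq M^{(j)}$. For $n=0$ we have $r_S(M_0)=0$.

Let $Y\subseteq H$ be an $S$-pair in $M_{n+1}$. By Proposition 4.6(ii), $H\subseteq M(u)$ for a closed $u$ of size $\le\kappa$. Let $q=q_n$ be the corresponding retraction. By (7) and induction, $q(Y)\subseteq M^{(j)}$. It remains to treat $Y'=(1-q)(Y)$, which forms an $S$-pair with $(1-q)(H)$.

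Put $Q=M_n^+\cap\ker q$. Then $M_n^+=M_n\oplus Q$, and
$$Y'\subseteq\ker q=Q+\sum_{t\in u[n]}E_t .$$
If $t\in u[n]$ has type different from $j$, then the projection to $E_t/Rz_t$ given by (9) kills $Y'$, by (7) and the hypothesis. Hence $Y'\subseteq Q+E'$, where $E'$ is the sum of the $E_t$ with $t\in u[n]$ of type $j$.

Let $V'$ be the span of the corresponding $z_t$. It is a direct summand of $Z_n$ of rank $\le\kappa$, and
$$(Q+E')/E'\cong Q/V'\cong M_n^+/(M_n+V').$$
By (8), this module has the free submodule $Z_n/V'$, with quotient $(B/Rb)^{(I_n)}$. So it belongs to $\mathcal G$.

It is also a free module modulo a submodule of rank $\le\kappa$. Hence it is the direct sum of a free module and a module of rank $\le\kappa$. It is therefore Whitehead, and torsionless by (P3). Since $(Y')^*=0$, we conclude that $Y'\subseteq E'\subseteq M^{(j)}$. Thus $Y\subseteq q(Y)+Y'\subseteq M^{(j)}$.

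*The union.* Let $Y\subseteq H$ be an $S$-pair in $M$, and let $y\in Y$. Choose $m$ with $y\in M_m$, and a closed $u$ of size $\le\kappa$ with $H\subseteq M(u)$. The retraction (10) fixes $y$ and carries the pair into $M_m$. So $y\in r_S(M_m)\subseteq M^{(j)}$. ∎

## 6. A rigid family

**Proposition 6.1.** *For every $S$ there is a pointed module $(U_S,c)$ with $|U_S|\le\rho$ such that*
$$c\in r_S(U_S),\qquad\text{and}\qquad r_{S'}(U_S/Rc)=0\ \text{ whenever }S'\cap S=\emptyset .$$

*Proof.* Build a tower $T$ starting from a free module $Rc$ of rank one. Use the module $(E,e)$ of Corollary 3.2 both as the buffer and as the only marker. List each level without repetitions, and attach the marker along a basis of the whole of $Z_n$. Then $(T,c)$ is a pointed module and $|T|\le\rho$.

A functional on $T$ kills every $z_t$, and hence every $Z_n$. By Lemma 5.1 it vanishes. So $T^*=0$. Since $E/Re$ is torsionless, Proposition 5.2(ii) gives $r_{S'}(T/Rc)=0$ for all $S'$.

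Next we use the construction of Eklof and Trlifaj [ET]. Write $X_S=F/K$ with $F$ free of rank $\lambda$. Build a continuous chain of length $\lambda^+$ starting from $T$. At each successor step, form the pushout that adjoins an extension to $F$ of every homomorphism from $K$ into the current module. Let $U_S$ be the union.

Every map $K\to U_S$ lands in some stage, so $\operatorname{Ext}(X_S,U_S)=0$. The quotient $U_S/T$ has a filtration with factors $X_S$, so $(U_S,c)$ is a pointed module. Since $\rho^\lambda=\rho$, we have $|U_S|\le\rho$. The pair $T\subseteq U_S$ is an $S$-pair, so $c\in r_S(U_S)$.

Finally, let $S'\cap S=\emptyset$ and let $Y\subseteq H$ be an $S'$-pair in $U_S/Rc$. By (P2) and Proposition 4.5, the image of $H$ in $U_S/T$ is free. Hence $H_0=H\cap(T/Rc)$ is a direct summand of $H$, and it contains $Y$ because $Y^*=0$. So $Y\subseteq H_0$ is an $S'$-pair in $T/Rc$, and $Y=0$. ∎

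**Proposition 6.2.** *There are pointed modules $(G_i,g_i)$, $i<\omega$, of rank and cardinality $\rho$ such that, with $\bar G_i=G_i/Rg_i$,*
$$\operatorname{End}G_i=R,\qquad G_i^*=0,\qquad \operatorname{Hom}(\bar G_i,G_i)=0,\qquad\operatorname{Hom}(G_i,\bar G_l)=0\quad(i\ne l).$$

*Proof.* Choose pairwise disjoint stationary subsets $S(i)$ and $S(i,n,k)$ of $\{\delta<\lambda:\operatorname{cf}\delta=\kappa\}$, for $i,n<\omega$ and $1\le k\le7$.

Fix $i$. We build a tower $G_i=M$ starting from a free module $M_0=Rg_i$ of rank one. Its buffer is $(U_{S(i)},c)$. Its markers are the $(U_{S(i,n,k)},c)$, indexed by the pairs $(n,k)$.

Take each $I_n$ of size $\rho$. The buffer is not free, so $Z\ne0$ and $Z_n$ has rank $\rho$. Choose the summands as follows:

- $V_{n,(n,1)},\dots,V_{n,(n,5)}$ are five summands of $Z_n$ as in (Q2);
- $V_{n,(n,6)}=V_{n,(n,7)}=Z_n$;
- $V_{m,(n,k)}=0$ for $m\ne n$.

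All levels have cardinality $\le\rho$, so $M$ has rank and cardinality $\rho$. By (9),
$$M^{(n,k)}\cap M_n^+=V_{n,(n,k)},\qquad M^{(n,6)}\cap M^{(n,7)}=Z_n .\tag{11}$$
Propositions 6.1 and 5.2 give
$$V_{n,(n,k)}\subseteq r_{S(i,n,k)}(M)\subseteq M^{(n,k)},\qquad r_{S(i)}(M)=0.\tag{12}$$

Let $\varphi\in\operatorname{End}M$. By (7) and (12), $\varphi(V_{n,(n,k)})\subseteq M^{(n,k)}$. Taking $k=6,7$ and using (11), we get $\varphi(Z_n)\subseteq Z_n$. Then (11) shows that $\varphi$ preserves each $V_{n,(n,k)}$. So $\varphi$ acts on $Z_n$ as a scalar $a_n\in R$.

Since $r_{S(i)}(M)=0$, every homomorphism from the buffer to $M$ kills $c$. Lemma 5.1, applied to $\varphi-a_n$, shows that $\varphi=a_n$ on $M_n$. Evaluating at $g_i$ shows that all the $a_n$ are equal. Hence $\operatorname{End}G_i=R$. A scalar that kills $g_i$ is zero, so $\operatorname{Hom}(\bar G_i,G_i)=0$.

Now suppose that $r_S(N)=0$ for $S=S(i)$ and for all $S=S(i,n,k)$. By (7) and (12), a homomorphism $G_i\to N$ kills every $Z_n$. By Lemma 5.1 it is zero. This applies to $N=R$. By Propositions 6.1 and 5.2(ii), it also applies to $N=\bar G_l$ for $l\ne i$. ∎

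## 7. A full embedding, and the main theorems

Let $\mathcal R$ be the following category. An object is a system $\mathbf V=(V;V_2,V_3,\dots)$ in which $V$ is torsionless and each $V_i$ is a submodule with $V/V_i$ torsionless. A morphism $\mathbf V\to\mathbf V'$ is a homomorphism $V\to V'$ that maps each $V_i$ into $V_i'$.

**Theorem 7.1.** *Under the standing assumptions there is a fully faithful $R$-linear functor $\Phi$ from $\mathcal R$ to $R$-modules such that $\Phi(\mathbf V)$ is $\kappa$-free whenever $V$ is. For $V\ne0$ we have $|\Phi(\mathbf V)|=\rho+|V|$.*

*Proof.* Put $V_0=V_1=V$ and define
$$\Phi(\mathbf V)=\Bigl(V\oplus\bigoplus_{i<\omega}V_i\otimes G_i\Bigr)\Big/\bigl\langle\, v-v\otimes g_i: i<\omega,\ v\in V_i\,\bigr\rangle .$$
This is an $R$-linear functor. Since $\bar G_i$ is flat, the modules $V$ and $\Phi_i=V_i\otimes G_i$ embed in $\Phi(\mathbf V)$, and
$$\Phi(\mathbf V)/V=\bigoplus_iV_i\otimes\bar G_i,\qquad \Phi_i\cap V=V_i,\qquad\Phi_0\cap\Phi_1=V.\tag{13}$$
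Faithfulness and the statements about freeness and cardinality follow.

For fullness we use one observation. If $W$ is torsionless and $N$ is torsion-free, then the maps $f\otimes1:W\otimes N\to N$, for $f\in W^*$, separate points. Indeed, every element can be written as $\sum w_k\otimes n_k$ with the $n_k$ independent.

Let $\mathbf V'$ be another object, and put $\Phi'_i=V_i'\otimes G_i$. The module $\Phi(\mathbf V')/\Phi_i'$ has the torsionless submodule $V'/V_i'$, with quotient $\bigoplus_{l\ne i}V_l'\otimes\bar G_l$. The observation and Proposition 6.2 therefore give
$$\operatorname{Hom}\bigl(G_i,\Phi(\mathbf V')/\Phi_i'\bigr)=0,\qquad\operatorname{Hom}(\bar G_i,\Phi_i')=0.\tag{14}$$

Let $\varphi:\Phi(\mathbf V)\to\Phi(\mathbf V')$. Since $\Phi_i$ is a sum of images of $G_i$, (14) gives $\varphi(\Phi_i)\subseteq\Phi_i'$. By (13), $\varphi$ restricts to a morphism $f:\mathbf V\to\mathbf V'$.

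The difference $\varphi-\Phi(f)$ kills $V$, so it induces maps $V_i\otimes\bar G_i\to\Phi_i'$. These vanish by (14). Hence $\varphi=\Phi(f)$. ∎

**Proof of Theorem B.** We may assume that $\mu$ is minimal and make the reduction of §3, since this only strengthens the conclusion.

Take $(W;W_1,\dots,W_5)$ of rank $\chi$ as in (Q2), and let $(w_\alpha)_{\alpha<\chi}$ be a basis of $W$. List $A$ as $(a_\alpha)_{\alpha<\chi}$, with repetitions allowed. Put $N=W\otimes A$, and define $\gamma:N\to N$ by
$$\gamma(w_\alpha\otimes a)=w_\alpha\otimes aa_\alpha .$$
Let $V=N\oplus N$, with the following distinguished submodules:
$$N\oplus0,\qquad 0\oplus N,\qquad\text{the diagonal},\qquad\text{the graph of }\gamma,\qquad (W_k\otimes A)\oplus0\quad(1\le k\le5).$$
Let the remaining $V_i$ be zero. Each distinguished submodule is a free left $A$-module and a direct summand of $V$. So we have an object $\mathbf V$ of $\mathcal R$, on which $A$ acts faithfully by left multiplication.

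An endomorphism of $\mathbf V$ has the form $f\oplus f$, where $f\in\operatorname{End}_RN$ commutes with $\gamma$ and preserves each $W_k\otimes A$. For $a\in A$ and $\psi\in A^*$, the endomorphism
$$w\mapsto(1\otimes\psi)f(w\otimes a)$$
of $W$ preserves each $W_k$, so it is a scalar. Since $A$ is torsionless, comparing coordinates in the basis $(w_\alpha)$ gives $f=1\otimes f_0$ for some $f_0\in\operatorname{End}_RA$.

Commutation with $\gamma$ says that $f_0(aa_\alpha)=f_0(a)a_\alpha$ for all $a$ and $\alpha$. So $f_0$ is left multiplication by $f_0(1)$, and $\operatorname{End}\mathbf V=A$.

By Theorem 7.1, $M=\Phi(\mathbf V)$ has cardinality $\chi$ and $\operatorname{End}_RM=A$. It is $\kappa$-free if $A$ is.

Finally, a subset of $M$ of size $<\kappa$ lies in $V+\sum_iV_i\otimes G_i'$ for some submodules $G_i'\subseteq G_i$ of rank $<\kappa$ containing $g_i$. Write $G_i'=Rg_i\oplus G_i''$ with $G_i''$ free. The sum then equals $V\oplus\bigoplus_iV_i\otimes G_i''$, which is a free $A$-module. ∎

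**Proof of Theorem A.** We now drop the standing assumptions.

Condition (a) implies (c) by Proposition 6.2, and it implies (e) by Theorem B.

Assume (e), and realize the polynomial algebra $R[x]$ on a $\kappa$-free module. This module is indecomposable. Its rank exceeds $1$, since otherwise it would be $0$ or $R$. So (d) holds.

A nonzero separable module has a direct summand isomorphic to $R$. Hence each of (c) and (d) implies (b).

Finally, suppose that (a) fails, and let $M$ be $\kappa$-free. Every finite subset of $M$ lies in a pure free submodule $P$ of finite rank. The module $M/P$ is $\kappa$-free, hence Whitehead. So $\operatorname{Ext}(M/P,P)=0$, and $P$ is a direct summand of $M$. Thus (b) fails. ∎

**Proof of Corollary C.** For $R=\mathbb Z$ and $\kappa<\aleph_{\omega_1\cdot\omega}$, Shelah's theorem gives condition (c) of Theorem A. Hence (a) holds and Theorem B applies. In Shelah's model, every nonzero $\aleph_{\omega_1\cdot\omega}$-free group has a nonzero homomorphism to $\mathbb Z$, and so has $\mathbb Z$ as a direct summand. ∎
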